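\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\e}{{\epsilon}}
\newcommand{\Ind}{{\mathbf 1}}

\begin{document}

\title[Tarski numbers of direct products]
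{Tarski numbers of direct products and $n$-filling families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tarski number $\cT(G)$ is the least number of pieces in a paradoxical decomposition of the group $G$. We show that $\cT(G\times G)$ can be smaller than $\cT(G)$, which settles a problem of Sapir and a question of Ershov, Golan and Sapir. There is a constant $c<1$ such that $\cT(G\times G)\le c\,\cT(G)$ for groups of arbitrarily large finite Tarski number. There are also groups of arbitrarily large Tarski number which have a finite direct power of Tarski number at most $8$. All these groups are finitely generated, residually finite and torsion. The decompositions come from a version of the $n$-filling property of Jolissaint and Robertson, which we verify for groups of $2\times2$ matrices over Golod's nil algebras.
\end{abstract}

\maketitle

\section*{Introduction}

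Let a group $G$ act on a nonempty set $\Om$.

\begin{definition}\label{paradox}
A {\em paradoxical decomposition} of $\Om$ with $m$ pieces consists of pairwise disjoint sets $Z_1,\dots,Z_m\subset\Om$ and elements $s_1,\dots,s_m\in G$ such that, for some $p$,
$$\Om=\bigcup_{i\le p}s_i^{-1}Z_i=\bigcup_{i>p}s_i^{-1}Z_i .$$
The {\em Tarski number} $\cT(G)$ is the least such $m$ for the action of $G$ on itself by left translation. It is finite exactly when $G$ is not amenable.
\end{definition}

A decomposition of $\Om$ pulls back to $G$ along an orbit map, so any action may be used to bound $\cT(G)$ from above. Also $\cT(G)\le\cT(G_0)$ for every subgroup $G_0$ of $G$. Hence $\cT(H\times K)\le\min\{\cT(H),\cT(K)\}$, and the direct powers of a group satisfy
$$\cT(G)\ge\cT(G^2)\ge\cT(G^3)\ge\cdots .$$
Ershov, Golan and Sapir ask whether the first of these inequalities, for $H\times K$, can be strict \cite[Remark (iii) after Theorem 1]{egs}. The case $H=K$ is \cite[Problem 5.9.23]{sap}. The closest earlier results are in \cite[Theorem 1]{egs}. There equality is proved when one factor is amenable, and it is shown that
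\begin{equation}\label{egsproduct}
\min\{\cT(H),\cT(K)\}\le 2\,(\cT(H\times K)-1)^2
\end{equation}
whenever $H\times K$ is not amenable. The same theorem gives
\begin{equation}\label{egsindex}
\cT(G_0)-2\le [G:G_0]\,(\cT(G)-2)
\end{equation}
for a subgroup $G_0$ of finite index in a nonamenable group $G$.

We prove that strict inequality occurs even for $H=K$, and that the drop can be a fixed proportion of an arbitrarily large Tarski number (Corollary \ref{square}). In higher powers an arbitrarily large Tarski number can fall to $8$ or less (Theorem \ref{eight}). Along the way we show that the linear dependence on the index in \eqref{egsindex} is optimal up to a constant factor (Example \ref{index}). The size of this dependence is left open in \cite[Remark (i) after Theorem 1]{egs}.

The upper bounds rest on an idea of Jolissaint and Robertson \cite{jr}. They call an action on a compact space $n$-filling if any $n$ nonempty open sets have translates which cover the space. They use this by first cutting a small set into $n$ disjoint parts and then moving the parts so that they cover \cite[Lemma 1.5]{jr}. The property has since been related to paradoxical subsets of the group in \cite{ggkn}. We discard the topology and allow many more than $n$ disjoint parts.

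\begin{definition}\label{filling}
Let a group $M$ act on a nonempty set $X$, let $Q$ be a finite set and let $n\ge2$. An {\em $n$-filling family} indexed by $Q$ consists of pairwise disjoint sets $U_q\subset X$ and elements $g_q\in M$ $(q\in Q)$ such that
$$g_{q_1}^{-1}U_{q_1}\cup\dots\cup g_{q_n}^{-1}U_{q_n}=X$$
whenever $q_1,\dots,q_n\in Q$ are distinct. Equivalently, for each $x\in X$ there are fewer than $n$ indices $q$ with $g_qx\notin U_q$.
\end{definition}

A {\em list} in $G$ is a finite sequence $S=(s_1,\dots,s_d)$ of elements of $G$, repetitions being allowed. We write $|S|=d$, and $P_S=\frac1d\sum_i s_i$ for the averaging operator in a unitary representation of $G$. The following criteria are standard \cite{cgh,egs}.

\begin{proposition}\label{hall}
Let $G$ act on a nonempty set $\Om$ and let $S,S_1,S_2$ be lists in $G$.

{\rm(a)} If $|S_1F_1\cup S_2F_2|\ge|F_1|+|F_2|$ for all finite sets $F_1,F_2\subset\Om$, then $\cT(G)\le|S_1|+|S_2|$.

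{\rm(b)} If $\|P_S\|\le2/3$ on $\ell^2(\Om)$, then $\cT(G)\le2|S|$.
\end{proposition}

\begin{proof}
(a) Hall's marriage theorem gives an injection $f:\{1,2\}\times\Om\to\Om$ with $f(\e,\omega)\in S_\e\,\omega$. Sort the points $f(\e,\omega)$ according to $\e$ and the first entry $s$ of $S_\e$ for which $f(\e,\omega)=s\omega$. The resulting sets are the pieces of a paradoxical decomposition.

(b) For finite $F$ we have $|F|=\langle P_S\Ind_F,\Ind_{SF}\rangle\le\frac23|F|^{1/2}|SF|^{1/2}$. Thus $|SF|\ge2|F|$, and (a) applies with $S_1=S_2=S$.
\end{proof}

Section \ref{decompositions} turns $n$-filling families into paradoxical decompositions of powers of wreath products. Section \ref{examples} constructs such families in torsion groups. The last two sections contain the applications to direct powers.

\section{Paradoxical decompositions from $n$-filling families}\label{decompositions}

Let $Q$ be a finite group and let $M$ act on $X$. The wreath product $G=M\wr Q=M^Q\rtimes Q$ acts on $X\times Q$ by
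$$f(x,q)=(f(q)x,q),\qquad h(x,q)=(x,hq)\qquad(f\in M^Q,\ h\in Q).$$
Hence $G^j$ acts on $X^j\times Q^j$. The symbol $\Ind_E$ will also denote multiplication by the indicator function of $E$.

\begin{definition}\label{majority}
Let $j$ be odd and let $p_1,\dots,p_j$ be orthogonal projections on $\ell^2(Q)$. Their {\em majority} is the projection
$$\maj(p_1,\dots,p_j)=\sum_{J\subset\{1,\dots,j\},\ |J|>j/2}p_1^J\otimes\dots\otimes p_j^J$$
on $\ell^2(Q^j)$, where $p_i^J=p_i$ for $i\in J$ and $p_i^J=1-p_i$ for $i\notin J$.
\end{definition}

The next theorem reduces the search for a paradoxical decomposition of $G^j$ to an estimate in the finite group $Q^j$.

\begin{theorem}\label{transfer}
Suppose that the action of $M$ on $X$ has an $n$-filling family indexed by the finite group $Q$, and put $G=M\wr Q$. Let $j$ be odd, let $\Pi$ be an orthogonal projection on $\ell^2(Q)$ commuting with left translations, and put $\Pi_j=\maj(\Pi,\dots,\Pi)$. Let $S$ be a list in $Q^j$. Assume that
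\begin{equation}\label{hypotheses}
\frac{n\rank\Pi}{|Q|}\le10^{-4}\,16^{-j}\qquad\text{and}\qquad\|P_S(1-\Pi_j)\|\le\frac1{20}.
\end{equation}
Then there is a list $S'$ in $G^j$ such that $|S'|=2|S|$ and $\|P_{S'}\|\le2/3$ on $\ell^2(X^j\times Q^j)$. In particular $\cT(G^j)\le4|S|$.
\end{theorem}

\begin{proof}
Let $(U_q,g_q)_{q\in Q}$ be the family. Let $\gamma\in G^j$ have all its coordinates equal to the element $q\mapsto g_q$ of $M^Q$. Define subsets of $X^j\times Q^j$ by
\begin{align*}
Y&=\{(x,q)\,;\,g_{q_i}x_i\notin U_{q_i}\text{ for more than half of the indices }i\},\\
Y'&=\{(x,q)\,;\,x_i\in U_{q_i}\text{ for more than half of the indices }i\}.
\end{align*}
Since $j$ is odd, $\gamma$ maps the complement of $Y$ into $Y'$.

Write $\ell^2(X^j\times Q^j)$ as a direct sum of copies of $\ell^2(Q^j)$, one for each $x\in X^j$. The operator $P=P_S$ preserves each summand. On a given summand $\Ind_Y$ has the form $\maj(\Ind_{E_1},\dots,\Ind_{E_j})$, where $|E_i|<n$ by the filling property. The projection $\Ind_{Y'}$ has the same form with $|E_i|\le1$, because the $U_q$ are disjoint. Lemma \ref{angle} below therefore gives $\|\Ind_Y\Pi_j\|\le1/100$ and $\|\Ind_{Y'}\Pi_j\|\le1/100$ on every summand. As $P$ is a contraction commuting with $\Pi_j$, each of
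$$\Ind_YP,\qquad P\Ind_Y,\qquad\Ind_{Y'}P,\qquad P\Ind_{Y'}$$
has norm at most $\frac1{100}+\frac1{20}=0.06$. It follows that $P$ and $\gamma^{-1}P\gamma$ lie within distance $0.12$ of the contractions
$$T_1=(1-\Ind_Y)P(1-\Ind_Y),\qquad T_2=\gamma^{-1}(1-\Ind_{Y'})P(1-\Ind_{Y'})\gamma$$
respectively.

Now $\gamma^{-1}$ maps the complement of $Y'$ into $Y$, so $T_2=\Ind_YT_2\Ind_Y$. Thus $T_1$ and $T_2$ act on orthogonal subspaces and $\|T_1+T_2\|\le1$. Let $S'$ be the list $S$ followed by $\gamma^{-1}S\gamma$. Then
$$\|P_{S'}\|=\tfrac12\|P+\gamma^{-1}P\gamma\|\le0.5+0.12<\tfrac23 .$$
The last assertion follows from Proposition \ref{hall}(b).
\end{proof}

We now supply the estimate which was used above.

\begin{lemma}\label{angle}
Let $\Pi$ and $\Pi_j$ be as in Theorem \ref{transfer} and let $E_1,\dots,E_j$ be subsets of $Q$ with at most $n$ elements each. Then
$$\|\maj(\Ind_{E_1},\dots,\Ind_{E_j})\,\Pi_j\|\le4^j\Big(\frac{n\rank\Pi}{|Q|}\Big)^{1/2}.$$
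\end{lemma}

\begin{proof}
Since $\Pi$ commutes with left translations, all its diagonal entries equal $\rank\Pi/|Q|$. Hence
$$\|\Ind_{E_i}\Pi\|^2\le\operatorname{Tr}(\Ind_{E_i}\Pi\Ind_{E_i})\le n\rank\Pi/|Q|.$$
Expanding the two majorities writes their product as a sum of at most $4^j$ tensor products of contractions, indexed by pairs $(J,J')$ with $|J|,|J'|>j/2$. Such sets $J$ and $J'$ have an index $i$ in common, and the $i$th factor of the corresponding term is $\Ind_{E_i}\Pi$.
\end{proof}

\section{Examples}\label{examples}

Our model is the projective action studied in \cite[Example 2.1]{jr}.

\begin{example}\label{projective}
The action of $SL_n(\ZZ)$ on $\PP^{n-1}(\RR)$ has an $n$-filling family indexed by any given finite set $Q$.
\end{example}

\begin{proof}
Take a matrix in $SL_n(\ZZ)$ with a simple eigenvalue exceeding all the others in modulus. Its powers converge to an attracting point, uniformly on compact sets disjoint from a repelling hyperplane. By Zariski density it has conjugates $h_q$ $(q\in Q)$ whose attracting points are distinct and no $n$ of whose repelling hyperplanes meet. Choose disjoint neighbourhoods $U_q$ of the points, and open neighbourhoods $W_q$ of the hyperplanes no $n$ of which meet. A high power $g_q$ of $h_q$ maps the complement of $W_q$ into $U_q$.
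\end{proof}

These groups have nonabelian free subgroups, so their Tarski number is $4$. To get large Tarski numbers we replace $\RR$ by a graded module over a nil algebra. The leading term of a vector then plays the part of its direction.

We use Golod's theorem \cite{gol1,gol2}. For every finite field $\FF$ and every $r\ge2$ there is an infinite dimensional graded algebra $R=\FF\oplus R_1\oplus R_2\oplus\cdots$, generated by $r$ elements of $R_1$, such that any $r-1$ elements of $R_+=\bigoplus_{m\ge1}R_m$ generate a nilpotent subalgebra.

\begin{example}\label{golod}
Let $D\ge1$ and let $Q$ be a finite set. There is a finitely generated residually finite group $M$, all of whose $D$-generated subgroups are finite, with an action which has an $(8D+2)$-filling family indexed by $Q$.
\end{example}

\begin{proof}
Identify $Q$ with a subset of a finite field $\FF$. Let $R$ be Golod's algebra for $r=4D+1$, with generators $z_0,\dots,z_{r-1}$. The entries of any $D$ matrices in $\Mat_2(R_+)$ generate a nilpotent, hence finite, algebra. So $1+\Mat_2(R_+)$ is a group whose $D$-generated subgroups are finite. Truncating $R$ in high degrees shows that this group is residually finite.

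The set $I=\{v\in R\,;\,R_mv=0\text{ for some }m\}$ is a graded left ideal, and $1\notin I$ because $R$ is infinite dimensional. If $z_iv\in I$ for all $i$ then $v\in I$. Thus $V=R/I$ is a nonzero graded module in which no nonzero element is annihilated by all the $z_i$. The group $1+\Mat_2(R_+)$ acts on $X=(V\oplus V)\setminus\{0\}$. The {\em leading term} of $x\in X$ is its nonzero homogeneous component of highest degree.

For $q\in Q$, let $U_q$ be the set of $x\in X$ whose leading term has the form $(w,qw)$. These sets are pairwise disjoint. Put
$$g_q=1+\Big(\sum_{i=0}^{r-1}q^iz_i\Big)\begin{pmatrix}1&q^r\\ q&q^{r+1}\end{pmatrix},$$
and let $M$ be the group generated by the $g_q$.

Let $x\in X$ have leading term $(w_1,w_2)$, of degree $m$. Then $g_qx$ has no component of degree greater than $m+1$. Its component of degree $m+1$ is $(f(q),qf(q))$, where
$$f(q)=\sum_{i=0}^{r-1}q^iz_iw_1+\sum_{i=0}^{r-1}q^{r+i}z_iw_2 .$$
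So $g_qx\in U_q$ whenever $f(q)\ne0$. Now $f$ is a polynomial of degree less than $2r$ with coefficients in $V$, and these coefficients are not all zero. It therefore has fewer than $2r=8D+2$ roots in $\FF$.
\end{proof}

\begin{remark}
Nonamenable groups in which all $D$-generated subgroups are finite were already known, from the work of Ershov and Jaikin-Zapirain on Golod--Shafarevich groups; see \cite[Introduction]{egs}. What we need from Example \ref{golod} is the explicit family, with $n$ linear in $D$ and independent of $Q$.
\end{remark}

The finite groups $Q$ will be built from expanders, which we obtain from property (T) by the method of Margulis \cite{mar}.

\begin{proposition}\label{expander}
There is an integer $d$ with the following property. For each $j\ge1$ there are arbitrarily large finite groups $H$ such that $H^j$ contains a list $\Sigma$ with $|\Sigma|=d$ and
$$\|P_\Sigma-P_0\|\le1/100\quad\text{on }\ell^2(H^j),$$
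where $P_0$ is the projection onto the constant functions.
\end{proposition}

\begin{proof}
The group $SL_3(\FF_2[t])$ is a lattice in $SL_3(\FF_2((t^{-1})))$, so it has property (T) \cite[\S\S1.4, 1.7]{bhv}. Consider the average over a finite symmetric generating set containing $1$. Its norm is bounded away from $1$ in all unitary representations without nonzero invariant vectors. Taking a power, we get a list whose average has norm at most $1/100$ in all such representations. Let $d$ be its length.

For large $\nu$ there are $j$ distinct irreducible polynomials of degree $\nu$ in $\FF_2[t]$. Put $H=SL_3(\FF_{2^\nu})$. Reduction modulo these polynomials maps $SL_3(\FF_2[t])$ onto $H^j$, by the Chinese remainder theorem and because $H$ is generated by elementary matrices. Let $\Sigma$ be the image of the list.
\end{proof}

The letter $d$ keeps this meaning for the rest of the paper. The case $j=1$ of Theorem \ref{transfer} already has a consequence for \eqref{egsindex}.

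\begin{example}\label{index}
There are groups $G$ with subgroups $G_0$ of arbitrarily large finite index such that $\cT(G)\le4d$ and $\cT(G_0)>10^{-7}[G:G_0]$.
\end{example}

\begin{proof}
Take $Q=H$ and $S=\Sigma$ from Proposition \ref{expander}, with $j=1$ and $|Q|\ge10^7$. Let $M$ be given by Example \ref{golod} with $D=\lfloor10^{-7}|Q|\rfloor$. Then \eqref{hypotheses} holds with $n=8D+2$ and $\Pi=P_0$, so $G=M\wr Q$ has $\cT(G)\le4d$.

The subgroup $G_0=M^Q$ has index $|Q|$. Suppose that it had a paradoxical decomposition with at most $D$ pieces. The elements $s_i$ would generate a finite group $\Phi$, and then $2|\Phi|\le\sum_i|Z_i\cap\Phi|\le|\Phi|$. Hence $\cT(G_0)\ge D+1$.
\end{proof}

\section{Tarski numbers of direct powers}\label{powers}

Finiteness of all $D$-generated subgroups passes from $G$ to $G^j$, and so does the hypothesis of the next lemma. Neither can distinguish a group from its powers. We shall instead apply the lemma to a subgroup of index $k$, and then use \eqref{egsindex}. In the $j$th power that index becomes $k^j$.

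The lemma is a quantitative form of \cite[Theorem 1(b)]{egs} for abelian quotients. It matters here that the number of generators is only exponential in $m$.

\begin{lemma}\label{lower}
Let $K$ be a normal subgroup of $G$ with $G/K$ abelian, and let $m\ge1$. If every $8^m$-generated subgroup of $K$ is finite, then $\cT(G)>m$.
\end{lemma}

\begin{proof}
Suppose that $\cT(G)\le m$. After adding empty pieces, we have a paradoxical decomposition $(Z_i,s_i)$ of $G$ with exactly $m$ pieces. Let $W_l$ be the set of $u\in\ZZ^m$ whose coordinates are nonnegative with sum $l$. Then
$$|W_{m-1}|=\binom{2m-2}{m-1}\le4^{m-1},\qquad|W_m|=\frac{2m-1}{m}|W_{m-1}|<2|W_{m-1}|.$$
Put $w_u=s_1^{u_1}\cdots s_m^{u_m}$ and let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$. The elements $w_{u+e_i}^{-1}s_iw_u$, for $u\in W_{m-1}$ and $1\le i\le m$, lie in $K$. There are at most $m4^{m-1}\le8^m$ of them, so they generate a finite group $\Phi$. For $u\in W_{m-1}$ we have $s_iw_u\Phi=w_{u+e_i}\Phi$, and therefore
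$$2|\Phi|\le\sum_{i=1}^m|s_i^{-1}Z_i\cap w_u\Phi|=\sum_{i=1}^m|Z_i\cap w_{u+e_i}\Phi|.$$
Sum over $u$. Since each map $u\mapsto u+e_i$ is injective and the $Z_i$ are disjoint,
$$2|W_{m-1}||\Phi|\le\sum_{v\in W_m}\sum_{i=1}^m|Z_i\cap w_v\Phi|\le|W_m||\Phi|.$$
This is a contradiction.
\end{proof}

\begin{theorem}\label{gap}
For every integer $L\ge1$ there is an integer $j$ with the following property. For every integer $B\ge1$ there is a finitely generated, residually finite torsion group $G$ such that
$$\cT(G)\ge LB\qquad\text{and}\qquad\cT(G^j)\le4d^2B.$$
Moreover there are an action of $G^j$ on a nonempty set $\Om$ and a list $S'$ in $G^j$ such that $|S'|=2d^2B$ and $\|P_{S'}\|\le2/3$ on $\ell^2(\Om)$.
\end{theorem}

\begin{proof}
(The list $S$ below is modelled on the zig-zag product \cite{rvw}, in the form given for semidirect products in \cite{alw}.)
Put $N=2^{4000L}$ and choose an odd integer $j$ with
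\begin{equation}\label{choicej}
\cos(\pi/N)^{j/4}\le1/100.
\end{equation}
Take $H$ and $\Sigma$ from Proposition \ref{expander} for this $j$, with $k=|H|\ge2j+7$. Given $B$, let
$$Q=(\ZZ/N\ZZ)^B\wr H=A\rtimes H.$$
Let $t_1,\dots,t_B\in A$ be the standard generators of the copy of $(\ZZ/N\ZZ)^B$ indexed by $1\in H$. The $kB$ elements $h^{-1}t_bh$ form a basis of $A$ over $\ZZ/N\ZZ$. Put
$$m=LkB,\qquad D=8^m,\qquad n=8D+2\le2^{7m}.$$
Let $M$ be given by Example \ref{golod} for $D$ and $Q$, and let $G=M\wr Q$. This group is finitely generated, residually finite and torsion, because $M$ is so and $Q$ is finite. We shall verify \eqref{hypotheses}.

\smallskip
\noindent{\bf Step 1. The projection $\Pi$.}
The space $\ell^2(Q)$ is the orthogonal sum, over the characters $\theta$ of $A$, of the subspaces
$$\cH_\theta=\{f\,;\,f(qa)=\overline{\theta(a)}f(q)\text{ for all }q\in Q,\ a\in A\}.$$
Each is invariant under left translations. Restriction to $H$ identifies $\cH_\theta$ with $\ell^2(H)$, up to a constant factor in the norm. Under this identification $H$ acts by its left regular representation, and $t_b$ acts as multiplication by the function
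$$\theta^b(h)=\theta(h^{-1}t_bh).$$
Call the index $b$ {\em flat} for $\theta$ if $\theta^b$ takes some value more than $k/2$ times. Let $\Theta$ be the set of characters which have at least $B/100$ flat indices, and let $\Pi$ be the projection onto $\bigoplus_{\theta\in\Theta}\cH_\theta$.

If $\theta$ is chosen uniformly at random, then the $kB$ numbers $\theta^b(h)$ are independent and uniformly distributed $N$th roots of unity. A given index is therefore flat with probability at most $N2^kN^{-k/2}$. This is at most $N^{-k/4}$, since $k\ge8$ and $N\ge2^8$. Hence
$$\frac{\rank\Pi}{|Q|}=\frac{|\Theta|}{|A|}\le2^BN^{-kB/400}=2^{B-10m}\le2^{-9m}.$$
It follows that $n\rank\Pi/|Q|\le4^{-m}\le4^{-k}\le10^{-4}\,16^{-j}$.

\smallskip
\noindent{\bf Step 2. The list $S$.}
Let $\tau_b=(t_b,\dots,t_b)\in Q^j$. Let $S$ be the list of the $d^2B$ products $\sigma\tau_b\sigma'$, where $\sigma$ and $\sigma'$ run through $\Sigma$ and $1\le b\le B$.

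The range of $1-\Pi_j$ is the sum of those spaces $\cH_{\theta_1}\otimes\dots\otimes\cH_{\theta_j}$ for which the set $J=\{i\,;\,\theta_i\notin\Theta\}$ has more than $j/2$ elements. Fix such a space and identify it with $\ell^2(H^j)$. On it $P_S=P_\Sigma\,\varphi\,P_\Sigma$, where $\varphi$ is multiplication by
$$\varphi(h_1,\dots,h_j)=\frac1B\sum_{b=1}^B\prod_{i=1}^j\theta_i^b(h_i).$$
Let $\mu_{b,i}$ be the mean of $\theta_i^b$ over $H$. Since $|\varphi|\le1$ and $\|P_\Sigma-P_0\|\le1/100$,
\begin{equation}\label{zigzag}
\|P_\Sigma\,\varphi\,P_\Sigma\|\le\frac2{100}+\|P_0\,\varphi\,P_0\|\le\frac2{100}+\frac1B\sum_{b=1}^B\prod_{i=1}^j|\mu_{b,i}|.
\end{equation}
If $b$ is not flat for $\theta_i$, then $\theta_i^b(h)\ne\theta_i^b(h')$ for at least half of the pairs $(h,h')\in H^2$. In that case
$$|\mu_{b,i}|^2=\frac1{k^2}\sum_{h,h'}\operatorname{Re}\big(\theta_i^b(h)\overline{\theta_i^b(h')}\big)\le\frac{1+\cos(2\pi/N)}2=\cos^2(\pi/N).$$
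For each $i\in J$, fewer than $B/100$ indices are flat for $\theta_i$. So fewer than $B/50$ indices $b$ are flat for half or more of the $\theta_i$ with $i\in J$. For every other $b$, more than $j/4$ of the factors $|\mu_{b,i}|$ are at most $\cos(\pi/N)$, and the product is at most $1/100$ by \eqref{choicej}. The right hand side of \eqref{zigzag} is thus at most $\frac2{100}+\frac1{50}+\frac1{100}=\frac1{20}$. This proves that $\|P_S(1-\Pi_j)\|\le1/20$.

\smallskip
Theorem \ref{transfer} now provides the list $S'$ and gives $\cT(G^j)\le4d^2B$. In particular $G$ is not amenable. Finally, $G_0=M^Q\rtimes A$ has index $k$ in $G$, and Lemma \ref{lower} with $K=M^Q$ shows that $\cT(G_0)>m$. By \eqref{egsindex}, $\cT(G)\ge\cT(G_0)/k\ge LB$.
\end{proof}

This gives the answer to Sapir's problem.

\begin{corollary}\label{square}
There is a constant $c<1$ such that, for every $B\ge1$, some finitely generated, residually finite torsion group $G$ satisfies
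$$B\le\cT(G)<\infty\qquad\text{and}\qquad\cT(G\times G)\le c\,\cT(G).$$
In particular $\cT(G)-\cT(G\times G)$ can be arbitrarily large.
\end{corollary}

\begin{proof}
Let $j$ be given by Theorem \ref{gap} for $L=8d^2$. Choose $s\ge1$ with $2^s\ge j$ and put $c=2^{-1/s}$. These numbers do not depend on $B$, which we may take to be an integer. Let $\G$ be the group provided by the theorem for $B$, and put $T_i=\cT(\G^{2^i})$. All the $T_i$ are finite, and
$$T_s\le\cT(\G^j)\le4d^2B\le\tfrac12T_0=c^sT_0.$$
So $T_{i+1}\le cT_i$ for some $i<s$. For the least such $i$ we have $T_i\ge c^iT_0\ge T_0/2\ge B$. Take $G=\G^{2^i}$.
\end{proof}

\section{Decompositions with eight pieces}

For $B=1$, the upper bound in Theorem \ref{gap} is an absolute constant. One more wreath product brings it down to $8$. In this section $\Lambda\wr\Sym(r)$ means $\Lambda^r\rtimes\Sym(r)$, and $[r]=\{1,\dots,r\}$.

Let $\pi_{\e,i}$ $(\e=1,2;\ i=1,2,3)$ be permutations of $[r]$. The {\em neighbours} of a point $(\e,v)$ of $W=\{1,2\}\times[r]$ are the points $\pi_{\e,1}(v),\pi_{\e,2}(v),\pi_{\e,3}(v)$ of $[r]$. For $F\subset W$, let $\partial F$ be the set of all neighbours of points of $F$. We begin with a case of Pinsker's counting argument \cite{pin}.

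\begin{lemma}\label{pinsker}
There is a constant $\alpha\in(0,1/6)$ such that, for every $r$, the permutations can be chosen so that $|\partial F|\ge\frac74|F|$ whenever $|F|\le\alpha r$.
\end{lemma}

\begin{proof}
Choose the six permutations independently and uniformly at random. Fix $F$ with $|F|=a$, where $1\le a\le r/6$, and reveal one at a time the $3a$ values $\pi_{\e,i}(v)$ with $(\e,v)\in F$. Given the earlier values, each is uniformly distributed on at least $r/2$ points, so it repeats an earlier value with probability at most $6a/r$. If $|\partial F|<7a/4$ then there are more than $5a/4$ repetitions, which has probability at most $8^a(6a/r)^{5a/4}$. There are at most $(6r/a)^a$ sets of size $a$. The probability that the conclusion fails is therefore at most
$$\sum_{a\ge1}\big(48\cdot6^{5/4}\alpha^{1/4}\big)^a,$$
which is less than $1$ for small $\alpha$.
\end{proof}

Fix such an $\alpha$ and put $\rho=\alpha/189$.

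\begin{proposition}\label{wreath}
For every $l\ge1$ there is an integer $r$ with the following property. If a group $\Lambda$ acts on a nonempty set $\Om$ and contains a list $S$ with $|S|=l$ and $\|P_S\|\le\rho$ on $\ell^2(\Om)$, then $\cT(\Lambda\wr\Sym(r))\le8$.
\end{proposition}

\begin{proof}
Take permutations as in Lemma \ref{pinsker}. Call distinct points $(\e,v)$ and $(\e',v')$ of $W$ {\em close} if $v=v'$, or if $v$ and $v'$ are neighbours of a common point of $W$. Each point is close to at most $25$ others, so there are at most $50r$ ordered close pairs. If $r$ is large enough in terms of $l$, there is a labelling $\lambda:W\to[l]$ such that
\begin{itemize}
\item[(i)] each label occurs at most $3r/l$ times;
\item[(ii)] each ordered pair of labels occurs on at most $60r/l^2$ ordered close pairs.
\end{itemize}
Indeed, for independent uniform labels these counts have means at most $2r/l$ and $50r/l^2$. Each count is a sum of $O(r)$ indicator variables, each of which is independent of all but boundedly many of the others. The variances are thus $O(r)$, and Chebyshev's inequality applies. Fix such $r$ and $\lambda$.

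Let $S=(s_1,\dots,s_l)$. The group $\Lambda\wr\Sym(r)$ acts on $\Om\times[r]$. For $\e=1,2$, let $S_\e$ consist of $\pi_{\e,1},\pi_{\e,2},\pi_{\e,3}$ and the element of $\Lambda^r$ which acts by
$$(x,v)\mapsto(s_{\lambda(\e,v)}x,v).$$
We check the condition of Proposition \ref{hall}(a) for finite sets $F_1,F_2\subset\Om\times[r]$. Encode them as the single set
$$F=\{(x,(\e,v))\,;\,(x,v)\in F_\e\}\subset\Om\times W.$$
Let $Z$ be the finite set of those $x\in\Om$ over which $F$ has more than $\alpha r$ points. Let $F'$ be the part of $F$ lying over $Z$ and let $F''=F\setminus F'$. Then $r|Z|\le|F'|/\alpha$. Apply $\partial$ separately over each $x\in\Om$. This gives subsets $\partial F'$ and $\partial F''$ of $S_1F_1\cup S_2F_2$, lying over $Z$ and over $\Om\setminus Z$ respectively, with
\begin{equation}\label{fibres}
|\partial F'|\ge\tfrac12|F'|,\qquad|\partial F''|\ge\tfrac74|F''|.
\end{equation}
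The first inequality holds because $(\e,v)\mapsto\pi_{\e,1}(v)$ is two-to-one, and the second comes from Lemma \ref{pinsker}.

Call $(x,w)\in F'$ {\em bad} if $s_{\lambda(w)}x\in Z$, or if $s_{\lambda(w)}x\in s_{\lambda(w')}Z$ for some $w'$ close to $w$. By (i) and (ii), the number of bad points is at most
\begin{equation*}\begin{split}
\frac{3r}l\sum_a|s_aZ\cap Z|+\frac{60r}{l^2}\sum_{a,b}|s_aZ\cap s_bZ|
&=3r\langle P_S\Ind_Z,\Ind_Z\rangle+60r\|P_S\Ind_Z\|^2\\
&\le63\rho\,r|Z|\le\tfrac13|F'|,
\end{split}\end{equation*}
where $\Ind_Z$ is regarded as a vector in $\ell^2(\Om)$.

Let $I$ be the set of points $(s_{\lambda(\e,v)}x,v)$, where $(x,(\e,v))\in F'$ is not bad. Then $I\subset S_1F_1\cup S_2F_2$ and $I$ lies over $\Om\setminus Z$. Suppose that distinct points $(x,w)$ and $(x',w')$ of $F'$ are not bad and that $s_{\lambda(w)}x=s_{\lambda(w')}x'$. Then $w\ne w'$, and $w$ is not close to $w'$. This has two consequences. First, distinct points give distinct elements of $I$, so $|I|\ge\frac23|F'|$. Second, no point of $F''$ has two distinct neighbours in $I$, so
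$$|I\cap\partial F''|\le\min\{|I|,|F''|\}\le\tfrac14|I|+\tfrac34|F''|.$$
Together with \eqref{fibres} this yields
\begin{equation*}\begin{split}
|S_1F_1\cup S_2F_2|&\ge|\partial F'|+|\partial F''|+|I|-|I\cap\partial F''|\\
&\ge\tfrac12|F'|+|F''|+\tfrac34|I|\ge|F'|+|F''|=|F_1|+|F_2|.
\end{split}\end{equation*}
Since $|S_1|=|S_2|=4$, the result follows.
\end{proof}

\begin{theorem}\label{eight}
There are finitely generated, residually finite torsion groups $G$ of arbitrarily large Tarski number such that $\cT(G^j)\le8$ for some integer $j$, depending on $G$.
\end{theorem}

\begin{proof}
Choose $u$ with $(2/3)^u\le\rho$. Let $r$ be given by Proposition \ref{wreath} for $l=(2d^2)^u$, and choose $s$ with $2^s\ge r$. These are absolute constants.

Given $L$, let $j$, $\G$ and $S'$ be the integer, group and list provided by Theorem \ref{gap} for $B=1$. Put $G=\G\wr\Sym(r)$, which is again finitely generated, residually finite and torsion. The products of $u$ entries of $S'$ form a list of length $l$ in $\G^j$, whose averaging operator $P_{S'}^u$ has norm at most $\rho$. Hence $\cT(\G^j\wr\Sym(r))\le8$. The elements of $G^j$ whose coordinates all have the same image in $\Sym(r)$ form a subgroup isomorphic to $\G^j\wr\Sym(r)$. Therefore $\cT(G^j)\le8$.

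On the other hand, \eqref{egsproduct} gives $2\cT(\Lambda)\le(2\cT(\Lambda^2))^2$ for every nonamenable group $\Lambda$. Using this $s$ times, and then \eqref{egsindex}, we obtain
$$2L\le2\cT(\G)\le\big(2\cT(\G^{2^s})\big)^{2^s}\le\big(2\cT(\G^r)\big)^{2^s}\le\big(2\,r!\,\cT(G)\big)^{2^s}.$$
So $\cT(G)\to\infty$ as $L\to\infty$.
\end{proof}

\begin{remark}
A torsion group has Tarski number at least $6$ \cite{cgh}, so the groups of Theorem \ref{eight} satisfy $6\le\cT(G^j)\le8$. We have not decided whether $8$ can be replaced by $6$ in that theorem. Nor have we decided whether the ratio $\cT(G)/\cT(G\times G)$ is bounded over all nonamenable groups. Corollary \ref{square} shows that it need not tend to $1$ as $\cT(G)\to\infty$.
\end{remark}

\end{document}
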